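# Quantum law of rare events for arbitrarily many bosonic sources, with a sharp error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson law describes independent rare events with an error no larger than the largest single probability, however numerous and unequal the events. We prove the corresponding statement for non-interacting bosons. A trap holding $m$ particles is coupled to any number of wells with arbitrary occupations. Its final population is approximately that of an attenuated number state displaced by a planar random walk, with one step for each well. Let $\epsilon$ be the largest probability for a particle to enter the trap, and $p$ the probability for one to leave it. The total variation error of this law, maximised over the occupations of the wells, lies between two absolute multiples of $\epsilon\min(m+1,1/p)$. Sokolovski's two-well law and the quantum central limit theorem for number states follow as special cases, both with error bounds independent of the number of particles in the wells.

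---

The classical law of rare events owes its wide use to two properties. The events need not be equally likely, and the error of the Poisson formula is controlled by the largest individual probability, whatever the expected number of events [1–3]. Sokolovski [4] showed that interference changes the law for $N$ identical bosons in a double well, and can even return particles from the sparsely to the densely populated side. His formula applies to a single source. It is a limit for $N\to\infty$, taken with the mean transfer and the initial and final populations of the sparse well held fixed, and it has no error estimate. In this Letter we ask whether bosons obey a law with both of the classical properties. We show that they do, and determine its worst-case error, up to absolute constants, for every linear network.

The question arises whenever one site of an optical lattice, or one port of an interferometer, is fed by several number states. Parts of the physical picture are familiar. A weakly coupled coherent beam displaces an oscillator [5], and the accuracy of this operation has been studied in [6]. Large independent condensates interfere as if they had random phases [7], and the counting statistics of two such condensates was found in [8]. Many identical sources produce a Gaussian state [9], with known convergence rates for a fixed input state [10,11] and an extension to partial distinguishability [12]. Exact one-port distributions for singly occupied sources are given in [13]. What we add is a two-sided error bound which holds uniformly in the number, the couplings and the occupations of the sources. We note that the non-commutative laws of rare events of [14] concern a different problem, that of free and related convolutions.

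We begin with the one-particle amplitudes. There are $K+1$ wells, labelled $j=0,\dots,K$, and we call well $0$ the trap. The evolution is given by an arbitrary unitary matrix $U$, so that the trap's annihilation operator becomes

$$
a_0\to\sum_{j=0}^K U_{0j}a_j,\qquad p_j\equiv|U_{0j}|^2,\qquad \sum_{j=0}^Kp_j=1. \tag{1}
$$

Initially well $j$ contains $n_j$ particles, with $n_0=m$. We define

$$
p=1-p_0,\quad \epsilon=\max_{j\ge1}p_j,\quad w_j=n_jp_j,\quad w=\sum_{j\ge1}w_j,\quad M=\min(m+1,1/p), \tag{2}
$$

and assume $p>0$. Then $M\ge1$ and $\epsilon M\le1$. Distributions of the trap's final population $m'$ are compared in total variation, $d(P,P')=\frac12\|P-P'\|_1$. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$.

Consider first distinguishable particles. The number of original occupants left in the trap has the binomial distribution $b_k=\binom mk p_0^kp^{m-k}$. The newcomers arrive independently, and by the theorem of Barbour and Hall [3] their number differs from a Poisson variable of mean $w$ by

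$$
d\le\min(1,1/w)\sum_{j\ge1}n_jp_j^2\le\epsilon . \tag{3}
$$

The classical law thus depends on the sources only through $w$, and the last bound does not involve their occupations.

For identical bosons we use the displacement operator $D(\xi)=\exp(\xi a^\dagger-\xi^*a)$, whose diagonal elements are the Laguerre functions [15]

$$
\langle n|D(\xi)|n\rangle=\ell_n(x)\equiv e^{-x/2}L_n(x),\qquad x=|\xi|^2 .
$$

These satisfy $|\ell_n|\le1$ and are orthonormal on $(0,\infty)$. A summable sequence $Y$ is therefore determined by its transform,

$$
\hat Y(x)=\sum_{k\ge0}Y_k\ell_k(x),\qquad \|Y\|_2^2=\int_0^\infty\hat Y^2dx . \tag{4}
$$

Since the total number of particles is fixed, the final state of the trap is diagonal in the number basis. By Eq. (1), its exact distribution $P=(P_{m'\leftarrow m})$ has the transform

$$
\hat P(x)=\prod_{j=0}^K\ell_{n_j}(p_jx). \tag{5}
$$

The average of $\ell_k(y)$ over a Poisson distribution of mean $n$ is $g_n(y)=e^{-y/2}J_0(2\sqrt{ny})$. Replacing $\ell_{n_j}$ by $g_{n_j}$ for all $j\ge1$ defines a distribution $\Pi$ with

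$$
\hat\Pi(x)=e^{-x/2}L_m(p_0x)\prod_{j=1}^KJ_0(2\sqrt{w_jx}). \tag{6}
$$

Here $e^{-x/2}L_m(p_0x)=\hat b(x)$, and each Bessel function represents a displacement of length $\sqrt{w_j}$ in a random direction. Hence

$$
\Pi_{m'\leftarrow m}=\sum_{k=0}^m b_k\,\mathbb E\,Q_{m'\leftarrow k}(|z|^2),\qquad z=\sum_{j=1}^K\sqrt{w_j}\,e^{i\theta_j}, \tag{7}
$$

where the phases $\theta_j$ are independent and uniform, so that $z$ is the end point of Pearson's random walk [16]. The function

$$
Q_{m'\leftarrow k}(W)=|\langle m'|D(\sqrt W)|k\rangle|^2=\frac{k!}{m'!}W^{m'-k}e^{-W}\big[L_k^{(m'-k)}(W)\big]^2 \tag{8}
$$

is the law of Ref. [4], written as the statistics of a displaced number state [15].

To find the error of Eq. (7) we follow Lindeberg [17] and replace one source at a time. Let $\mathcal N$ be a Poisson variable of integer mean $n\ge1$. For a bounded or convex sequence $f_k$, summing twice by parts gives

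$$
\mathbb Ef_{\mathcal N}-f_n=\sum_{k\ge1}\alpha_k(f_{k+1}-2f_k+f_{k-1}),\qquad \alpha_k=\mathbb E(\mathcal N-k)_+-(n-k)_+\ge0 . \tag{9}
$$

The choice $f_k=k^2$ shows that $\sum\alpha_k=n/2$. The second difference of $k\ln k$ is at least $1/k$, so

$$
\sum_k\alpha_k/k\le\mathbb E[\mathcal N\ln(\mathcal N/n)]\le\mathbb E[\mathcal N(\mathcal N/n-1)]=1 .
$$

The standard identities [18] $L_k^{(a)}-L_{k-1}^{(a)}=L_k^{(a-1)}$ and $k!\,L_k^{(-r)}(y)=(k-r)!\,(-y)^rL_{k-r}^{(r)}(y)$ yield

$$
\ell_{k+1}-2\ell_k+\ell_{k-1}=y\,(\hat u_{k-1}-\hat u_k)=\frac{y^2}{k(k+1)}\sum_{l=0}^{k-1}(k-l)\ell_l , \tag{10}
$$

where $u_k$ is the uniform distribution on $\{0,\dots,k\}$. We have $\|u_{k-1}-u_k\|_1=2/(k+1)$, and the last expression in (10) is $y^2/2$ times the transform of a probability distribution. Inserting (10) into (9), we obtain two exact forms of the same difference,

$$
\phi_n(y)\equiv g_n(y)-\ell_n(y)=y\,\hat\kappa(y)=\frac{ny^2}{4}\,\hat\tau(y). \tag{11}
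$$

Here $\|\kappa\|_1\le2$, and $\tau$ is a probability distribution. Both depend on $n$ and have finite moments of all orders. For $n=0$ the difference vanishes.

By the Laguerre recurrence, multiplying a transform by $x$ corresponds to the operator

$$
(AY)_k=(2k+1)Y_k-(k+1)Y_{k+1}-kY_{k-1}.
$$

Let $Y^{jk}$ be the trap's final distribution when wells $1,\dots,j-1$ have Poissonian occupations of means $n_1,\dots,n_{j-1}$, well $j$ contains $k$ particles, and the other wells are unchanged. By (11), the $j$-th replacement changes the distribution by

$$
p_j\sum_k\kappa_kAY^{jk}=\tfrac14n_jp_j^2\sum_k\tau_kA^2Y^{jk}.
$$

Therefore

$$
d(P,\Pi)\le\sum_{j\ge1}\min\Big\{p_j\sup_k\|AY^{jk}\|_1,\ \tfrac18n_jp_j^2\sup_k\|A^2Y^{jk}\|_1\Big\}. \tag{12}
$$

A first bound follows at once if $p_0>0$. Write $Y^{jk}=\Phi\delta_m$, where $\delta_m$ is the point mass at $m$ and $\Phi$ is the stochastic matrix taking the trap's initial population to its final one. The trap enters the transform only through $\ell_m(p_0x)$, so $A^r\Phi\delta_m=p_0^{-r}\Phi A^r\delta_m$. Direct evaluation gives $\|A\delta_m\|_1=4m+2$ and $\|A^2\delta_m\|_1=8(2m^2+2m+1)$. Thus

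$$
d(P,\Pi)\le\sum_{j\ge1}\min\Big\{(4m+2)\frac{p_j}{p_0},\ (2m^2+2m+1)\frac{n_jp_j^2}{p_0^2}\Big\}. \tag{13}
$$

This is a bosonic form of Le Cam's inequality [2]. It does not yet match Eq. (3), because the errors of different wells add up, and because it fails as $p_0\to0$. To do better we must show that each source smooths the errors made in replacing the others.

The amount of smoothing is measured by a scale $X$, which we choose as follows. Put

$$
v_j=p_j(n_j+\tfrac12)\quad(j\ge0),\qquad h(X)=\sum_{j\ge1}\min(1,v_jX),\qquad R=67 .
$$

We seek the bound $d\lesssim\epsilon M$, and since $d\le1$ we may assume $4RM\epsilon\le1$. There are two cases.

(I) If $h(4RM)\ge R$, choose $X\le4RM$ with $h(X)=R$.

(II) Otherwise put $X=4RM$. Then $R>h(X)\ge pX/2=2RpM$, which forces $M=m+1$ and $p<1/2$.

In both cases $h(X)\le R$, $X\le4RM$ and $\epsilon X\le1$. We will show that every $Y=Y^{jk}$ obeys

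$$
\|AY\|_1\lesssim X,\qquad\|A^2Y\|_1\lesssim X^2 . \tag{14}
$$

We need the known uniform estimates of Laguerre functions [19]. With $\nu=n+\frac12$ and an absolute $c_0>0$, they give, for all $n\ge0$,

$$
\ell_n(y)^2\lesssim\begin{cases}(1+\nu y)^{-1/2},&0\le y\le2\nu,\\ \nu^{-2/3},&2\nu\le y\le6\nu,\\ e^{-c_0y},&y\ge6\nu.\end{cases} \tag{15}
$$

Also, $J_0(2\sqrt s)^2\lesssim(1+s)^{-1/2}$ implies $g_n(y)^2\lesssim(1+\nu y)^{-1/2}$ for all $y$. Let $f$ stand for either $\ell_n$ or $g_n$. Then, with an absolute $c>0$,

$$
f(y)^2\lesssim(1+y)^{1/3}(1+\nu y)^{-1/2}, \tag{16a}
$$

$$
f(y)^2\le(1+c\nu y)^{-1/4}, \tag{16b}
$$

$$
\int_y^{2y}\ell_n^2\,dy'\lesssim y\,(1+\nu y)^{-1/2}(1+y/\nu)^{-8}. \tag{16c}
$$

Inequality (16a) is immediate. Inequality (16c) follows from (15) for $y\le\nu$ and for $y\ge6\nu$, and from the normalisation of $\ell_n$ in between.

In (16b) it matters that there is no prefactor. Put $s=\nu y$. The estimates above give $f^2\lesssim s^{-1/3}$, which settles all $s$ beyond an absolute $s_*$. Next, $f$ is the average of $\cos[\sqrt y\,(a+a^\dagger)]$ in a state where $a+a^\dagger$ has second moment $2\nu$ and fourth moment at most $12\nu^2$. Hence $1-s\le f\le1-s+s^2/2$, which settles $s\le1$. On $[1,s_*]$ we have $|f|<1$ for each $n$, because $a+a^\dagger$ has a probability density. As $n\to\infty$, $f(s/\nu)\to J_0(2\sqrt s)$ uniformly on this interval, by the Mehler–Heine formula [18]. Thus $|f|$ is bounded away from $1$ there, uniformly in $n$, and (16b) holds for small enough $c$.

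We now fix $Y=Y^{jk}$ and estimate its transform. Until (14) is proved, the $v_i$ refer to this configuration, so one of them has been changed, while $X$ is kept as chosen. Relabel the sources so that $v_1\ge v_2\ge\dots$, adding an uncoupled well if $K=1$. Define

$$
V=\sum_{i\ge0}v_i,\qquad S^2=\sum_{i\ne l}v_iv_l,\qquad\sigma=1+S,\qquad s_i=v_ix,
$$

where the sum for $S^2$ runs over ordered pairs and includes the trap. Note that $V\ge M/4$. Indeed, $v_0\ge(m+1)/4$ if $p\le1/2$, while otherwise $V\ge1/2>M/4$.

Apply (16c) to the trap, (16a) to wells 1 and 2, and (16b) to the rest. Since $p_ix\le x/X$ for $i\ge1$,

$$
B(x)\equiv\int_x^{2x}\hat Y^2dx'\lesssim\frac{x\,(1+x/X)^{2/3}\,G^2}{[(1+s_0)(1+s_1)(1+s_2)]^{1/2}}\Big(1+\frac{p_0x}{m+1/2}\Big)^{-8}, \tag{17}
$$

where $G=\prod_{i\ge3}(1+cs_i)^{-1/8}$. We treat the two factors of $G$ differently, each time using $\ln(1+\vartheta u)\ge\vartheta\ln(1+u)$ for $0\le\vartheta\le1$ and $u\ge0$.

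First take $\vartheta=s_i/(1+s_2)$, and let $\rho=\sum_{i\ge3}s_i/(1+s_2)$. Then $G\le(1+c)^{-\rho/8}\lesssim1/(1+\rho)$. Expanding $S^2x^2$ and using $s_2\le s_1$ gives

$$
S^2x^2\lesssim(1+s_0)(1+s_1)(1+s_2)(1+\rho)^2 .
$$

One factor of $G$, multiplied by $x$ and divided by the square root in (17), is therefore $\lesssim1/S$.

Next take $\vartheta=\min(1,v_iX)$. In case (I) these numbers sum over $i\ge3$ to at least $R-3=64$, since one well was changed and two were removed. The other factor then satisfies $G\le(1+cx/X)^{-8}$. In case (II) the last factor of (17) is itself at most $(1+x/X)^{-8}$. In both cases $S\,B(x)\lesssim(1+x/X)^{-7}$.

It remains to replace $S$ by $\sigma$. In case (I), $\sum_{l\ne i}v_l\ge1/X$ for every $i$, so $S^2\ge V/X\gtrsim1$. In case (II), $v_0\gtrsim X$, and (16c) together with $|f|\le1$ gives $B(x)\lesssim(x/X)^{1/2}(1+x/X)^{-8}$. Hence $B(x)\lesssim\sigma^{-1}(1+x/X)^{-7}$ in both cases. Summing over $x=2^lX$, with $l$ running through all integers, we find

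$$
\int_0^\infty x^r\hat Y^2dx\lesssim X^r/\sigma,\qquad r=1,\dots,6 . \tag{18}
$$

To turn (18) into a bound in the 1-norm we need the width of $Y$. Let $T_t$ be the operation which multiplies a transform by $e^{-tx}$. It describes a Gaussian random displacement, so the $T_t$ form a semigroup of symmetric stochastic matrices. From the expansion

$$
\ell_k(x)=1-(k+\tfrac12)x+\tfrac14\big[(k+\tfrac12)^2+\tfrac14\big]x^2+\dots
$$

we find that $T_tY$ has mean $V-\frac12+t$ and variance

$$
S^2+{\sum_i}'n_ip_i^2-\tfrac14\Big(1-\sum_{i\ge0}p_i^2\Big)+2Vt+t^2, \tag{19}
$$

where the primed sum is over the Poissonian wells. For these $p_i\le1/3$, so $n_ip_i^2\le v_i(1-p_i)/2\le v_i\sum_{l\ne i}v_l$, and the primed sum is at most $S^2$.

In case (I), $X^{-2}\le V/X\le S^2$. In case (II), $X\ge1$ and $V/X\le1+(V-v_0)\le1+2S^2$, because $\frac14\le v_0\le X$. For $t\le3/X$, the second moment of $T_tY$ about $V-\frac12$ is therefore $\lesssim\sigma^2$.

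Consider $Z=(1-T_t)^3Y$ with $t\le1/X$. Since $1-e^{-tx}\le tx$, Eqs. (4) and (18) give $\|Z\|_2\lesssim(tX)^3\sigma^{-1/2}$. We apply the Cauchy–Schwarz inequality in the window $|k-V+\frac12|\le\lambda\sigma$, and Chebyshev's inequality outside it (a similar truncation is used in [10]). With $\lambda=(tX)^{-6/5}$,

$$
\|Z\|_1\lesssim\lambda^{1/2}(tX)^3+\lambda^{-2}\lesssim(tX)^{12/5}. \tag{20}
$$

The width $\sigma$ has cancelled, which is why the final bound will not depend on the occupations.

As $12/5>2$, we can finish with Marchaud's doubling argument [20]. Put $E=1-T_t$ and $F_r(t)=t^{-r}\|E^rY\|_1$. The identities $2E=(1-T_{2t})+E^2$ and $4E^2=(1-T_{2t})^2+(3+T_t)E^3$ imply

$$
F_1(t)\le F_1(2t)+\tfrac12tF_2(t),\qquad F_2(t)\le F_2(2t)+tF_3(t). \tag{21}
$$

We have $F_r(1/X)\le(2X)^r$, and $tF_3(t)\lesssim X^2(tX)^{2/5}$ by (20). Iterating (21) along $t=2^{-l}/X$ produces convergent geometric series, giving first $F_2\lesssim X^2$ and then $F_1\lesssim X$. As $t\to0$, $t^{-r}E^rY\to A^rY$ in the 2-norm, and Fatou's lemma proves (14).

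Returning to the original $v_j$ and inserting (14) into (12), we obtain

$$
d(P,\Pi)\lesssim\sum_{j\ge1}p_jX\min(1,v_jX)\le\epsilon Xh(X)\lesssim\epsilon M . \tag{22}
$$

Next we show that this error is attained in every network and for every $m$. Place $n\ge1$ particles in a well with $p_j=\epsilon$, and leave the other sources empty. Then $\hat\Pi-\hat P=\hat b(x)\,e^{\epsilon x/2}\phi_n(\epsilon x)$. Take the scalar product of $\Pi-P$ with $T_{\epsilon/2}b$, whose entries do not exceed $\beta=\max_kb_k$. By (4),

$$
2\beta\,d(P,\Pi)\ge\int_0^\infty\hat b(x)^2\phi_n(\epsilon x)\,dx . \tag{23}
$$

For the binomial distribution, $\beta\asymp(1+mp_0p)^{-1/2}$, and the maximum lies at $k_0=\lfloor(m+1)p_0\rfloor$. We need two estimates of the moments $\mu_r=\int x^r\hat b^2dx$,

$$
\mu_3\lesssim\beta M^3,\qquad\mu_2\gtrsim\beta M^2 . \tag{24}
$$

The first is Eq. (18) with all sources empty, when $Y=b$ and $S^2\ge mp_0p$. The condition $4RM\epsilon\le1$ is no restriction here, since empty wells can be subdivided without changing $b$ or $M$.

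For the second, note that $b_k$ must fall to $\beta/2$ within $\lceil2/\beta\rceil$ steps to the right of $k_0$. The Cauchy–Schwarz inequality then gives

$$
\mu_1=\sum_k(k+1)(b_{k+1}-b_k)^2\gtrsim(k_0+1)\beta^3 .
$$

Since $k_0+1\ge M/2$ and $p\le1/M$, we have $\beta^{-2}\lesssim1+p(k_0+1)\lesssim(k_0+1)/M$. Thus $\mu_1\gtrsim\beta M$. As $\mu_0\le\beta$, it follows that $\mu_2\ge\mu_1^2/\mu_0\gtrsim\beta M^2$.

By (24), $\mu_3\le C_0M\mu_2$ for an absolute $C_0$. Comparing the $y^3$ terms in (11) shows that $\tau$ has mean $(3n-2)/9$. With $\ell_k(y)\ge1-(k+\frac12)y$, this gives $\hat\tau(y)\ge1-ny$. If $2C_0\epsilon M\le1$, choose $n=\lfloor1/(2C_0\epsilon M)\rfloor$. The integral in (23) is then at least

$$
\tfrac14n\epsilon^2(\mu_2-n\epsilon\mu_3)\ge\tfrac18n\epsilon^2\mu_2\gtrsim\beta\epsilon M .
$$

Otherwise choose $n=1$. The function $\phi_1(y)=e^{-y/2}[J_0(2\sqrt y)-1+y]$ is positive for $y>0$, and is $\gtrsim y^2$ for $y\le2C_0$. The interval $x\le2C_0M$ carries at least half of $\mu_2$, and on it $\epsilon x\le2C_0$. The integral is then $\gtrsim\beta(\epsilon M)^2\gtrsim\beta\epsilon M$.

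Together with (22), this proves that there are absolute constants $C_1,C_2>0$ such that, for all $K$, $U$ and $m$,

$$
\boxed{\;C_1\,\epsilon\min\Big(m+1,\frac1p\Big)\le\sup_{n_1,\dots,n_K}d(P,\Pi)\le C_2\,\epsilon\min\Big(m+1,\frac1p\Big).\;} \tag{25}
$$

This is the main result of the Letter, and the bosonic counterpart of Eq. (3). The law (7) holds uniformly in the occupations if and only if $\epsilon M\to0$. For a nearly closed trap, an event is rare when its Bose-enhanced probability $(m+1)\epsilon$ is small. For a leaky trap the enhancement saturates at $1/p$. The upper bound also survives averaging $P$ and $\Pi$ over any joint distribution of $n_1,\dots,n_K$, with no assumption on its moments.

Several consequences follow. Firstly, take the double well of Ref. [4], with $K=1$ and $w=(N-m)p$. Keeping only $k=m$ in (7), with unit weight, costs at most $1-b_m\le mp$. Equation (13) then gives

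$$
\frac12\sum_{m'}\big|P_{m'\leftarrow m}-Q_{m'\leftarrow m}(w)\big|\le\frac{(5m+2)\,p}{1-p}. \tag{26}
$$

Sokolovski's formula therefore needs neither large $N$, nor bounded $w$, nor fixed $m$. It holds uniformly in $N$ whenever $(m+1)p\to0$. This condition is also necessary. For $m\ge1$ the choice $N=m$ gives the error $1-(1-p)^m$, and for $m=0$ necessity follows from (25).

Secondly, take the opposite extreme, $p_0=0$, $p_j=1/K$ and $n_j=n$. Then $\Pi$ is a Poisson mixture with intensity $n|\zeta|^2$, where $\zeta=K^{-1/2}\sum_je^{i\theta_j}$. The steps $e^{i\theta_j}$ are bounded, independent and identically distributed, their first and third moments vanish, and the sum of two of them has a density. Under these conditions the normalised sum is within $O(1/K)$ of its Gaussian limit in total variation [21]. By (25), $P$ is then within $C/K$ of the thermal distribution $n^{m'}/(n+1)^{m'+1}$, with the same $C$ for all $n$. Since both states are diagonal, this is a bound on their trace distance. The rates of Refs. [10,11] cover far more general inputs, but are stated for a fixed state. Here $n$ may grow arbitrarily fast with $K$.

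Thirdly, we can list all limit laws with $\epsilon\to0$, fixed $m$ and bounded $w$. Order the $w_j$ decreasingly, and pass to a subsequence on which $p\to\bar p$, $w\to\bar w$ and each $w_j\to\omega_j$. Put $\gamma=\bar w-\sum_j\omega_j\ge0$. Since $\ln J_0(2\sqrt s)=-s+O(s^2)$ for small $s$, the transform (6) tends to

$$
e^{-(\gamma+1/2)x}\,L_m\big((1-\bar p)x\big)\prod_jJ_0(2\sqrt{\omega_jx}). \tag{27}
$$

The walk $z$ converges in distribution, so $\Pi$ converges in total variation, and by (25) so does $P$. Every such law occurs: $\gamma$ can be supplied by many faint sources, and $\bar p$ by many empty wells. The law of Ref. [4] is the case $\bar p=\gamma=0$ with a single $\omega_j$. For $m=0$ the limit has mean $\bar w$ and variance $\bar w+\bar w^2-\sum_j\omega_j^2$. Even an initially empty trap therefore has Poisson statistics only if one source supplies the whole flux.

Unlike the classical law, the counter flow found in [4] depends on how the reservoir is divided. For $mp\to0$, Eq. (7) gives the probability of emptying the trap as

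$$
\mathbb E\big[|z|^{2m}e^{-|z|^2}\big]/m!\le m^me^{-m}/m! . \tag{28}
$$

For $m\ge1$, equality requires a single source with $w=m$. Many faint sources give instead $w^m/(1+w)^{m+1}$.

This suggests a variant of the experiment proposed in [4]. Prepare three atoms in the trap, and $10^5$ non-interacting atoms shared equally among $K$ independent wells. Lower the barriers until each $p_j=3\times10^{-5}$, so that $w=3$. For $K=1$, Eq. (28) reproduces the two-well prediction $\frac92e^{-3}\approx0.224$. For $K=2$, with one well on each side of the trap, $|z|^2=3(1+\cos\theta)$, and the probability becomes

$$
\tfrac98e^{-3}\big[10I_0(3)-15I_1(3)+6I_2(3)-I_3(3)\big]\approx0.113,
$$

where the $I_k$ are modified Bessel functions. By (13), both values are within $0.003$ of the exact probabilities. Splitting the reservoir thus roughly halves the chance of total recapture, although the mean inflow is unchanged.

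In summary, non-interacting bosons entering a trap from any number of sources obey the law (7), with a worst-case error of order $\epsilon\min(m+1,1/p)$. The constants in (13) and (26) are explicit, while those in (25) are absolute but have not been evaluated. The bosonic law of rare events is thereby as uniform in its sources as the classical one, but it retains information about how the flux is shared among them.
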